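\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\HNN}{HNN}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rk}[theo]{Remark}
\newtheorem{prob}[theo]{Problem}

\title{Short proofs of the density of quasi-fixed points and of the
residual finiteness of mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borisov and Sapir that mapping
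tori of injective endomorphisms of finitely generated free groups are
residually finite. Its geometric part comes down to the fact that a
nilpotent element $D$ of an $N$-dimensional algebra satisfies $D^N=0$.
We also give an elementary proof for all finitely generated linear
groups. This case depends on a density theorem of Hrushovski, which we
prove by computing the trace of an operator of rank one.
\end{abstract}

\section{Introduction}

This paper deals with a theorem about groups and with the facts about
polynomial maps on which it rests. We take the groups first.

For an injective endomorphism $\phi$ of a group $G$, the {\em mapping
torus}, or {\em ascending HNN extension}, is
$$\HNN_\phi(G)=\la G,t\mid tgt\iv=\phi(g),\ g\in G\ra .$$
A group is {\em residually finite} if each of its non-trivial elements
survives in some finite quotient. A mapping torus of a finitely
generated residually finite group need not have this property
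\cite{SW}. Moldavanskii \cite{Mol} asked what happens for the free
group $F_k$ of finite rank $k$, and Borisov and Sapir gave the answer.

\begin{theo}[{\cite[Theorem 1.2]{BS}}]\label{free}
For every injective endomorphism $\phi$ of $F_k$, the group
$\HNN_\phi(F_k)$ is residually finite.
\end{theo}

Some of these groups are not linear \cite{DS}, so Malcev's theorem on
linear groups \cite{Mal} does not apply to them. Button \cite{Bu} found
a short proof in the case where $\phi$ is injective on homology. For
arbitrary $\phi$, the simplest proof known to us is the original one
(see also the survey \cite{Sa}). It obtains finite quotients from
points of the following kind.

\begin{df}
Let $\Phi\colon X\to X$ be a morphism, where $\Phi$ and the variety $X$
are defined over $\F_q$. Points of $X$ are taken over $\bar\F_q$. The
letter $Q$ always denotes a power $q^m$ with $m\ge1$, and $a\mapsto
a^Q$ is the Frobenius map, which raises all coordinates to the power
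$Q$. A point $a$ is {\em quasi-fixed} if $\Phi(a)=a^Q$ for some $Q$.
\end{df}

Since $\Phi$ commutes with the Frobenius map, such a point satisfies
$\Phi^j(a)=a^{Q^j}$ for all $j$. Hence {\em quasi-fixed points are
periodic}. The next statement is \cite[Theorem 1.4]{BS} with an
explicit bound for $Q$ added.

\begin{theo}\label{affine}
Let $\Phi=(f_1,\dots,f_n)\colon\Aff^n\to\Aff^n$ be a polynomial map
over $\F_q$.
\begin{enumerate}
\item Suppose that $D\in\F_q[x_1,\dots,x_n]$, that $D\circ\Phi^n\ne0$,
and that $Q$ exceeds the degrees of $f_1,\dots,f_n$ and $D\circ\Phi^n$.
Then there is a point $a$ with $\Phi(a)=a^Q$ and $D(a)\ne0$.
\item The set of quasi-fixed points has the same Zariski closure as
$\Phi^n(\Aff^n)$.
\end{enumerate}
\end{theo}

For other varieties the corresponding result is due to Hrushovski.
Borisov and Sapir used it to pass from free groups to linear groups.

\begin{theo}[Hrushovski \cite{Hr}]\label{variety}
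Let $\Phi\colon X\to X$ be a dominant morphism of an absolutely
irreducible variety, both defined over $\F_q$, and let $U\subseteq X$
be open and non-empty. For every sufficiently large $Q$, the equation
$\Phi(a)=a^Q$ has a solution in $U$.
\end{theo}

\begin{theo}[{\cite[Theorem 1.6]{BS}}]\label{linear}
If $G$ is a finitely generated linear group over any field and $\phi$
is an injective endomorphism of $G$, then $\HNN_\phi(G)$ is residually
finite.
\end{theo}

We prove all four theorems. Let us say what is borrowed and what is
new. The passage from groups to polynomial maps is that of \cite{BS},
with small changes. From \cite{BS} we also take the ideal $I_Q$
generated by the polynomials $x_i^Q-f_i$, and two facts about it:
modulo $I_Q$ the iterates of $\Phi$ act as Frobenius powers, and $I_Q$
contains no non-zero polynomial of degree less than $Q$. The main step
in \cite{BS} is to show that if $D$ vanishes on the zeros of $I_Q$,
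then $I_Q$ contains a power of $D\circ\Phi^n$ whose exponent does not
depend on $Q$. It uses algebraic relations among the iterates of
$\Phi$, estimates in the local ring of each zero (Lemmas 3.5 and 3.6
there), and a local-to-global argument. We replace all of this by one
observation: $I_Q$ has codimension at most $Q^n$, so it contains
$D^{Q^n}$, and hence $D\circ\Phi^n$ itself.

The saving is larger for linear groups. Hrushovski's proof of Theorem
\ref{variety} uses his theory of difference schemes and Deligne's
theorem on the eigenvalues of Frobenius. The much shorter proof of
Varshavsky \cite{Va} uses de Jong's alterations, intersection theory,
\'etale cohomology and again Deligne's theorem. These methods apply to
correspondences and also count the solutions \cite{Hr,SV}, neither of
which we attempt. Our proof needs only the Nullstellensatz, basic field
theory and linear algebra. Its tool is the trace of a Cartier map, taken
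from Anderson's approach to $L$-functions modulo $p$ \cite{An}; traces
of this kind go back to Tate \cite{Ta}. What we add is to twist the
Cartier map by $\Phi$ and to choose it so that the trace is visibly
non-zero.

Section 2 derives the two theorems on groups from the two theorems on
quasi-fixed points. Theorem \ref{affine} is proved in Section 3 and
Theorem \ref{variety} in Section 4. The complete proof of Theorem
\ref{free} consists of the first half of Section 2 together with
Section 3.

\section{Mapping tori and periodic representations}

The following criterion is a form of \cite[Lemmas 2.1 and 2.2]{BS}.

\begin{lemma}\label{criterion}
Suppose that for every $w\ne1$ in $G$ there is a homomorphism $\rho$
from $G$ to a finite group such that $\rho(w)\ne1$ and
$\rho\circ\phi^s=\rho$ for some $s\ge1$. Then $\HNN_\phi(G)$ is
residually finite.
\end{lemma}

\begin{proof}
A non-trivial element of $\HNN_\phi(G)$ can be written as $t^{-i}wt^j$
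with $w\in G$ and $i,j\ge0$. If $i\ne j$, it survives in a finite
cyclic quotient. Otherwise it is conjugate to $w\ne1$. Take $\rho$ and
$s$ for this $w$, and put $N=\bigcap_{l=0}^{s-1}\Ker(\rho\circ\phi^l)$.
Then $G/N$ is finite, $w\notin N$, and $\phi\iv(N)=N$. So $\phi$
induces an injective endomorphism $\alpha$ of $G/N$, which must be an
automorphism. Sending $t$ to $\alpha$ and $g$ to $gN$ defines a
homomorphism to the finite group $(G/N)\rtimes\la\alpha\ra$ in which
$w$ survives.
\end{proof}

Let $g_1,\dots,g_k$ generate $G$, and fix words $w_1,\dots,w_k$
representing their images under $\phi$. Regard $k$-tuples
$(Z_1,\dots,Z_k)$ of $r\times r$ matrices as points of $\Aff^n$, where
$n=kr^2$. For a word $u$, let $\bar u(Z_1,\dots,Z_k)$ be the matrix
obtained by substituting $Z_i$ for $g_i$ and the adjugate of $Z_i$ for
$g_i\iv$. Then
$$\Phi=(\bar w_1,\dots,\bar w_k)\colon\Aff^n\to\Aff^n$$
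is a polynomial map with integer coefficients.

\begin{proof}[Proof of Theorem \ref{free}]
Take $G=F_k$ with its free generators, and $r=2$. A tuple $a$ of
invertible matrices over a field $L$ defines a homomorphism
$\rho_a\colon F_k\to\PGL_2(L)$. The adjugate of an invertible matrix is
a non-zero multiple of its inverse. Therefore $\bar u(a)$ is invertible
and represents $\rho_a(u)$, and $\rho_{\Phi(a)}=\rho_a\circ\phi$.

The group $F_k$ embeds in $\SL_2(\Z)$ \cite{Sanov}, and the image does
not contain $-I$ because it is torsion-free. So there is a tuple $b$ of
integer matrices for which $\rho_b\colon F_k\to\PGL_2(\mathbb Q)$ is
injective. Let $w\ne1$. Since $\phi^n(w)\ne1$, the matrix
$\bar w(\Phi^n(b))$ is not scalar. Choose among the linear forms
$z_{12}$, $z_{21}$, $z_{11}-z_{22}$ a form $\ell$ that does not vanish
on this matrix, and put
$$D=\ell\bigl(\bar w(Z_1,\dots,Z_k)\bigr)\cdot\det Z_1\cdots\det Z_k .$$
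Then $D(\Phi^n(b))$ is a non-zero integer. Let $p$ be a prime not
dividing it, so that $D\circ\Phi^n\ne0$ over $\F_p$.

Theorem \ref{affine} gives a periodic point $a$ of $\Phi$ with
$D(a)\ne0$ and with coordinates in a finite field $L\supseteq\F_p$. Its
matrices are invertible and $\bar w(a)$ is not scalar. Thus
$\rho_a\colon F_k\to\PGL_2(L)$ is the homomorphism required by Lemma
\ref{criterion}.
\end{proof}

For linear groups we use two classical facts. The first, which
underlies \cite{Mal}, is that a non-zero element of a domain finitely
generated over $\Z$ has non-zero image under some homomorphism to a
finite field. The second is B\'ezout's inequality \cite[Example
12.3.1]{Fu}: over an algebraically closed field, the common zero set of
$e$ polynomials of degree at most $d$, where $d\ge1$, has at most $d^e$
irreducible components.

\begin{proof}[Proof of Theorem \ref{linear}]
Since $\GL_{r-1}$ embeds in $\SL_r$, we may assume that
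$G\le\SL_r(R)$, where $R$ is a domain finitely generated over $\Z$. For
a prime $p$, the homomorphisms $G\to\SL_r(\bar\F_p)$ form a closed set
$X_p\subseteq\Aff^n$, on which $\Phi$ acts by
$\rho\mapsto\rho\circ\phi$. Its equations are $\det Z_i=1$ and
$\bar u=I$ for all relators $u$ of $G$. By Hilbert's basis theorem over
$\Z$, a finite subset of these equations suffices for all $p$ at once.
Hence $X_p$ has at most $c$ irreducible components, with $c$
independent of $p$. Put $s=c!$ and $\Psi=\Phi^s$.

Let $w$ be a word that is non-trivial in $G$. Then
$\phi^{s(n+1)}(w)-I$ has a non-zero entry. Mapping $R$ to a finite
field in which this entry survives, we get a prime $p$ and a point
$b\in X_p$ with
\begin{equation}\label{survive}
\bar w(\Psi^{n+1}(b))\ne I .
\end{equation}

For each component $Y$ of $X_p$, choose a component $\tau(Y)$
containing $\Phi(Y)$. As a self-map of a set with at most $c$ elements,
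$\tau$ satisfies $\tau^{2s}=\tau^s$. So $\Psi(b)$ lies in a component
$Y_0$ with $\Psi(Y_0)\subseteq Y_0$. Let $Y_{j+1}$ be the closure of
$\Psi(Y_j)$. The sets $Y_0\supseteq Y_1\supseteq\cdots$ are
irreducible, so their dimension drops at each step until the sequence
becomes constant. Hence $Y_{n+1}=Y_n$, that is, $\Psi$ is dominant on
$Y_n$.

The variety $Y_n$ is defined over a finite field and contains
$\Psi^{n+1}(b)$. By (\ref{survive}), its open subset $\{\bar w\ne I\}$
is non-empty. By Theorem \ref{variety}, this subset contains a periodic
point of $\Psi$. That point is a homomorphism from $G$ to $\SL_r$ of a
finite field with the properties required by Lemma \ref{criterion}.
\end{proof}

\section{Quasi-fixed points in affine space}

Let $\Phi=(f_1,\dots,f_n)$ be a polynomial map over $\F_q$, and let
$X\subseteq\Aff^n$ be a closed subvariety over $\F_q$ with
$\Phi(X)\subseteq X$. For Theorem \ref{affine} only the case $X=\Aff^n$
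is needed. Write $A=\F_q[X]$ for the coordinate ring. For $Q$ greater
than the degrees of all $f_i$, put
$$I_Q=(x_1^Q-f_1,\dots,x_n^Q-f_n)\subseteq A .$$
Call a monomial {\em $Q$-reduced} if all its exponents are less than
$Q$.

\begin{lemma}\label{key}
If $D\in A$ vanishes at every $a\in X$ with $\Phi(a)=a^Q$, then
$D\circ\Phi^n\in I_Q$.
\end{lemma}

\begin{proof}
Replacing $x_i^Q$ by $f_i$ lowers the degree of a monomial, so $A/I_Q$
is spanned by the $Q$-reduced monomials and has dimension at most
$Q^n$. By the Nullstellensatz, multiplication by $D$ is a nilpotent
operator on this space. Hence $D^{Q^n}\in I_Q$. Modulo $I_Q$, every
$h\in A$ satisfies
$$h\circ\Phi=h(f_1,\dots,f_n)\equiv h(x_1^Q,\dots,x_n^Q)=h^Q .$$
Using this $n$ times, we get $D\circ\Phi^n\equiv D^{Q^n}\equiv0$.
\end{proof}

The next lemma is a standard fact about Gr\"obner bases. It is also the
last step of the second proof in \cite[Section 3]{BS}.

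\begin{lemma}\label{small}
If $X=\Aff^n$, then $I_Q$ contains no non-zero polynomial of degree
less than $Q$.
\end{lemma}

\begin{proof}
Consider the products $x^\alpha\prod_i(x_i^Q-f_i)^{\beta_i}$ with
$x^\alpha$ $Q$-reduced and $\beta_i\ge0$. Such a product is
$x^{\alpha+Q\beta}$ plus terms of lower degree, and every monomial
occurs exactly once as $x^{\alpha+Q\beta}$. So the products form a
basis of $A$. Multiplication by $x_i^Q-f_i$ takes each basis element to
a basis element with $\beta\ne0$, so $I_Q$ lies in the span of those
with $\beta\ne0$. A polynomial of degree less than $Q$ lies in the span
of those with $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
In part 1, we have $D\circ\Phi^n\notin I_Q$ by Lemma \ref{small}, and
Lemma \ref{key} gives the point $a$. For part 2, quasi-fixed points are
periodic, so they lie in $\Phi^n(\Aff^n)$. Conversely, let $D$ be a
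polynomial over $\bar\F_q$ that is not identically zero on
$\Phi^n(\Aff^n)$. Part 1, applied over a finite extension of $\F_q$
containing the coefficients of $D$, gives a quasi-fixed point at which
$D$ does not vanish.
\end{proof}

Theorem \ref{free} is now proved.

\section{Quasi-fixed points on varieties, and an open problem}

To prove Theorem \ref{variety} we need a substitute for Lemma
\ref{small}. Keep the notation of Section 3, and assume that $X$ is
absolutely irreducible and that $\Phi$ is dominant on $X$. Then $A$ is
a domain, $\F_q$ is algebraically closed in its field of fractions $K$,
and the endomorphism $\sigma(u)=u\circ\Phi$ of $A$ is injective. Given
$E\ne0$ in $A$, we shall construct, for every large $Q$, a linear
functional that vanishes on $I_Q$ but not on $E$.

Let $A_d\subseteq A$ be the span of the monomials of degree at most
$d$, and let $\deg u$ be the least $d\ge0$ with $u\in A_d$. If $d_0$
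bounds the degrees of the polynomials $f_i$, then
$\deg\sigma(u)\le d_0\deg u$.

\begin{df}
A {\em Cartier map of level $Q$} is an additive map $\psi\colon A\to A$
such that $\psi(h^Qu)=h\psi(u)$ for all $h,u\in A$.
\end{df}

Cartier maps are $\F_q$-linear, and levels multiply under composition.
If $\psi\ne0$ and $h\ne0$, then the Cartier map $u\mapsto\psi(hu)$ is
non-zero, because it sends $h^{Q-1}u$ to $h\psi(u)$. Since the image of
a Cartier map is an ideal, it follows that a composition of non-zero
Cartier maps is non-zero. Finally,
$\psi(x^{\alpha+Q\beta})=x^\beta\psi(x^\alpha)$. So $\psi$ is
determined by its values on the $Q$-reduced monomials, and if $C$ is
the largest degree of these values, then
\begin{equation}\label{contract}
\deg\psi(u)\le Q\iv\deg u+C\qquad(u\in A).
\end{equation}

Our supply of Cartier maps comes from a standard argument in field
theory.

\begin{lemma}\label{dual}
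Let $e_1,\dots,e_N\in A$ be linearly independent over $\F_q$. Then there
are Cartier maps $\eta_1,\dots,\eta_N$ of a common level $P$ and a
non-zero $c\in A$ such that $\eta_i(e_j)=\delta_{ij}c$. Also, there is
a non-zero Cartier map of level $q$.
\end{lemma}

\begin{proof}
For a power $P$ of $q$, let $K^P$ be the subfield of $P$-th powers in
$K$. The intersection of these subfields is $\F_q$. Indeed, any
$y\in K\setminus\F_q$ belongs to a transcendence basis of $K$. A $P$-th
root of $y$ has degree $P$ over the field $L$ generated over $\F_q$ by
this basis, so $y\notin K^P$ when $P>[K:L]$.

Choose $P$ so that the rank of $e_1,\dots,e_N$ over $K^P$ is as large
as possible, and let $e_1,\dots,e_l$, say, be a maximal independent
subfamily. For every power $P'\ge P$ of $q$, this subfamily is
independent over $K^{P'}$, and is still maximal by the choice of $P$.
So the unique coefficients in $K^P$ that express any $e_j$ through
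$e_1,\dots,e_l$ lie in every $K^{P'}$, hence in $\F_q$. This forces
$l=N$.

We can therefore choose $K^P$-linear maps $\lambda_i\colon K\to K^P$
with $\lambda_i(e_j)=\delta_{ij}$. Put $\eta_i(u)=c\,\lambda_i(u)^{1/P}$,
where $c$ is a common denominator of the finitely many elements
$\lambda_i(x^\alpha)^{1/P}\in K$ with $x^\alpha$ $P$-reduced. These maps
satisfy $\eta_i(h^Pu)=h\eta_i(u)$, and hence take $A$ into $A$. For the
last assertion, apply the construction of this paragraph with $N=1$,
$e_1=1$ and $P=q$.
\end{proof}

Call an $\F_q$-linear map $T\colon A\to A$ {\em contracting} if
$\deg T(u)\le\varepsilon\deg u+C$ for some constants $0\le\varepsilon<1$
and $C$. Then there is an integer $M\ge0$ such that
\begin{equation}\label{lower}
T(A_d)\subseteq A_{d-1}\quad\text{for all }d>M .
\end{equation}
For any such $M$, the map $T$ preserves each $A_d$ with $d\ge M$ and is
zero on the quotients $A_{d+1}/A_d$. So its trace on $A_d$ is the same
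for all $d\ge M$. We denote this trace by $\tr T$. It is additive in
$T$. The compositions $x_iT$ and $Tx_i$ of $T$ with multiplication by
$x_i$ are also contracting, and
\begin{equation}\label{cyclic}
\tr(x_iT)=\tr(Tx_i).
\end{equation}
This is the usual identity for the two maps $x_i\colon A_{d-1}\to A_d$
and $T\colon A_d\to A_{d-1}$, with $d$ large.

For $E\in A$ and a Cartier map $\psi$ of level $Q>d_0$, define
$$T_{\psi,E}(u)=\psi(E\,\sigma(u)).$$
This map is contracting by (\ref{contract}). Our functional is
$E\mapsto\tr T_{\psi,E}$.

\begin{lemma}\label{zero}
If $\psi$ has level $Q>d_0$ and $E\in I_Q$, then $\tr T_{\psi,E}=0$.
\end{lemma}

\begin{proof}
By additivity we may assume that $E=(x_i^Q-f_i)h$. Then
$$T_{\psi,E}(u)=x_i\,\psi(h\,\sigma(u))-\psi(h\,\sigma(x_iu)).$$
Thus $T_{\psi,E}=x_iT_{\psi,h}-T_{\psi,h}x_i$, and (\ref{cyclic})
applies.
\end{proof}

In the next lemma, iteration of one fixed Cartier map brings the trace
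down to a space $A_M$ that is known in advance. Similar degree bounds
are used in the theory of test ideals \cite{Bl}. On that space, Lemma
\ref{dual} lets us make the operator have rank one.

\begin{lemma}\label{nonzero}
Let $E\ne0$. For every sufficiently large $Q$ there is a Cartier map
$\psi$ of level $Q$ with $\tr T_{\psi,E}\ne0$.
\end{lemma}

\begin{proof}
Fix a non-zero Cartier map $\theta$ of level $q$, and let $C$ be its
constant in (\ref{contract}). Summing a geometric series, we get
$$\deg\theta^m(u)\le q^{-m}\deg u+2C\qquad(m\ge1).$$
Put $M=n+2C$, and let $u_1,\dots,u_N$ be a basis of $A_M$. The elements
$e_j=E\sigma(u_j)$ are linearly independent, because $\sigma$ is
injective and $A$ is a domain. Take $\eta_i$, $P$ and $c$ from Lemma
\ref{dual}. By (\ref{contract}) there is a constant $B$ such that
$$\deg\eta_i(E\sigma(u))\le B(\deg u+1)\quad\text{for all $i$ and $u$}.$$

Now let $Q=Pq^m$, where $m\ge1$ is any integer with $q^m>B(M+2)$ and
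$Q>d_0$. The Cartier map $u\mapsto\theta^m(cu)$ is non-zero, so there
is a $q^m$-reduced monomial $\mu$ with $v=\theta^m(c\mu)\ne0$. Define
Cartier maps of level $Q$ by
$$\psi_i(u)=\theta^m(\mu\,\eta_i(u)),\qquad i=1,\dots,N,$$
and put $T_i=T_{\psi_i,E}$. Since $\deg\mu\le nq^m$, for $d>M$ and
$u\in A_d$ we have
$$\deg T_i(u)\le\frac{nq^m+B(d+1)}{q^m}+2C<M+\frac{d+1}{M+2}\le d .$$
So (\ref{lower}) holds for each $T_i$ with this $M$. In particular
$T_i$ preserves $A_M$, and its trace can be computed there. By
construction, $T_i(u_j)=\delta_{ij}v$. Hence $v\in A_M$, and $\tr T_i$
is the $i$-th coordinate of $v$ in the basis $u_1,\dots,u_N$. Since
$v\ne0$, one of these coordinates is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variety}]
Intersecting $U$ with its finitely many Galois conjugates, we may
assume that it is defined over $\F_q$.

Suppose first that $X$ is affine, which is the only case used in
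Section 2. Choose a non-zero $D\in A$ that vanishes outside $U$. Then
$E=D\circ\Phi^n$ is non-zero. By Lemmas \ref{zero} and \ref{nonzero},
$E\notin I_Q$ for all large $Q$. By Lemma \ref{key}, there is then a
point $a\in X$ with $\Phi(a)=a^Q$ and $D(a)\ne0$, and it lies in $U$.

The general case follows by passing to a cone. Shrink $U$ so that it is
affine, and embed it as a closed subvariety of $\Aff^n$. On a non-empty
open set $U'\subseteq U\cap\Phi\iv(U)$ we can write
$\Phi=(f_1/f_0,\dots,f_n/f_0)$, where the $f_i$ are polynomials over
$\F_q$ and $f_0$ has no zeros in $U'$. Homogenizing $f_0,\dots,f_n$ to
a common degree $d\ge1$ gives a polynomial self-map $\tilde\Phi$ of
$\Aff^{n+1}$ with
$$\tilde\Phi(z,za)=z^df_0(a)\cdot(1,\Phi(a))\qquad(z\ne0,\ a\in U').$$
These points $(z,za)$ form an open subset of their closure $\tilde X$,
the cone over $U$, which is absolutely irreducible and defined over
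$\F_q$. Since $\Phi(U')$ is dense in $U$, the formula shows that
$\tilde\Phi$ maps $\tilde X$ dominantly to itself. By the affine case,
for every large $Q$ one of these points satisfies
$\tilde\Phi(z,za)=z^Q\cdot(1,a^Q)$. Dividing by the first coordinate
gives $\Phi(a)=a^Q$.
\end{proof}

This also finishes the proof of Theorem \ref{linear}.

Our traces take values in $\F_q$, so they detect solutions without
counting them. We close with the question that this leaves.

\begin{prob}
Can the method of this section be refined to give the asymptotic number
of solutions of $\Phi(a)=a^Q$, as determined in \cite{Hr,SV}?
\end{prob}

\end{document}
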